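\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinfty}{\mathscr{C}^\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
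\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title{An Equivariant Algebraic Index Theorem\\ for Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend formality for Hochschild and cyclic chains to Poisson manifolds with a Hamiltonian group action that preserves a connection, and we prove the corresponding equivariant algebraic index theorem. It expresses the character of a quantum momentum map through the equivariant $\widehat A$-class. As a consequence, quantization commutes with reduction at the level of indices.
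\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the character of a quantum momentum map on a Poisson manifold, with no regularity assumption on the Poisson structure. In deformation quantization \cite{BFFLS} a Poisson manifold $M$ is quantized by a star product $\star$, which exists by Kontsevich's formality theorem \cite{K}. When a Lie group $G$ acts with momentum map $J$, one also asks for a quantum momentum map $H\colon\g\to\Cinfty(M)[[\hbar]]$. The existence and classification of such pairs $(\star,H)$ were obtained by Esposito, Nest, Schnitzer and Tsygan \cite{ENST} for equivariantly projective actions. At the end of that paper they ask whether formality for chains has an equivariant version too, as a starting point for equivariant algebraic index theory. The basic quantity of such a theory is the character
\[
\xi\longmapsto \Tr\big(\exp_\star H(\xi)\big),\qquad \xi\in\g,
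\]
where $\Tr$ is a trace of the star product.

Without symmetries the situation is well understood. On symplectic manifolds the algebraic index theorem is due to Fedosov \cite{F} and to Nest and Tsygan \cite{NT}. On Poisson manifolds it rests on formality for chains, which was conjectured by Tsygan \cite{T} and proved by Shoikhet \cite{S}, Dolgushev \cite{D2} and, for cyclic chains, Willwacher \cite{W}. The index theorem itself was formulated by Tamarkin and Tsygan \cite{TT}; see also \cite{DR}. It was established, with the $\widehat A$-class, by Cattaneo, Felder and Willwacher \cite{CFW}, and theirs is the result closest to ours. The equivariant index theorems that we know of, such as \cite{FG,GKN}, concern symplectic manifolds. For $M=\g^*$ there is Shoikhet's Duflo formula for traces \cite{S}.

The proof in \cite{CFW} transports the index along the Gauss--Manin connection to the zero Poisson structure. This path is not available for a Hamiltonian action, because a nontrivial action has no momentum map for the zero Poisson structure.

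Throughout, we assume that $G$ preserves a connection on $TM$. This holds for all proper actions. It also holds for the actions treated in \cite{ENST}, where $TM$ is an equivariant summand of a trivial bundle. Our first result answers the question on chains for the complexes attached to a Hamiltonian structure $(\pi,J)$. These complexes are defined in Section~\ref{sec:complexes}.

\begin{maintheorem}\label{mt:formality}
Every Hamiltonian structure $(\pi,J)$ on $M$ has a quantization $(\star,H)$ for which there is a $\C[[\hbar,u]]$-linear quasi-isomorphism
\[
\Phi\colon\big(CC_\g(M),\;b_\star+u(B-L_H)\big)\longrightarrow\big(\Omega_\g(M),\;\hbar\partial_\pi+u(\dd-\dd J\wedge)\big)
\]
from equivariant cyclic chains to equivariant forms. Modulo $(\hbar,u)$ it is the Hochschild--Kostant--Rosenberg map. Up to equivalence, every equivariant star product arises in this way.
\end{maintheorem}

In particular, each Poisson trace $\mu$ gives a trace $\Tr_\mu$ of $\star$. Let $(W,\rho)$ be a finite-dimensional representation of $G$, and let $e\in\Cinfty(M)[[\hbar]]\otimes\End W$ be an invariant $\star$-idempotent. It has a Chern character $\ch_\g(e)\in CC_\g(M)$, and its classical limit projects onto an equivariant vector bundle $E$. We write $\ii_\pi$ for the contraction with $\ii_\pi(\dd f\wedge\dd g)=\{f,g\}$. The second result is the index theorem.

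\begin{maintheorem}\label{mt:index}
Let $\alpha_{2k}(\xi)$ be the $2k$-form part of the equivariant form $\widehat A_\g(M)\ch_\g(E)$. Then, in the cohomology of $\Omega_\g(M)$,
\begin{equation}\label{eq:index}
\big[\Phi(\ch_\g(e))\big]=\Big[\exp\big(J(\xi)+\hbar\,\ii_\pi/u\big)\sum_k u^k\alpha_{2k}(\hbar\xi)\Big].
\end{equation}
Consequently, for every Poisson trace $\mu$,
\begin{equation}\label{eq:character}
\Tr_\mu\tr_W\Big(e\star\exp_\star\big(H(\xi)+\hbar\rho(\xi)\big)\Big)=\mu\Big(\exp(J(\xi))\sum_k\frac{\hbar^k}{k!}\,\ii_\pi^k\,\alpha_{2k}(\hbar\xi)\Big)
\end{equation}
as formal series in $\hbar$ and $\xi$.
\end{maintheorem}

At $\xi=0$, formula \eqref{eq:character} is the index theorem of \cite{TT,CFW}. For $M=\g^*$ it has the form of Duflo's formula, and for a compact coadjoint orbit that of Kirillov's character formula. It also bears on reduction, which was the main motivation of \cite{ENST}.

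\begin{maintheorem}\label{mt:reduction}
Let $G$ and $M$ be compact, with $G$ connected and acting freely on $J^{-1}(0)$. Let $(\pi,J)$ be independent of $\hbar$, and let $\mu$ be given by a smooth density. Then the formal multiplicity of the trivial representation in $e$ equals the index of $E_\red$ on the reduced Poisson manifold $M_\red$.
\end{maintheorem}

The precise statement is Theorem~\ref{thm:reduction}.

The strategy is as follows. For Main Theorem~\ref{mt:formality} we carry out the globalization of \cite{CFT,D1,D2} in the Cartan model. As in \cite{ENST}, the point is that a formality morphism tolerates a curvature on which its higher components vanish. Here that curvature is the equivariant curvature of $TM$. For Main Theorem~\ref{mt:index} we use that the local formulas do not depend on the dimension, and we add two auxiliary coordinates. The first shows that the index is constant in families, which replaces the Gauss--Manin connection. The second absorbs the failure of the momentum map equation while $\pi$ and $J$ are scaled to zero. It is a one-variable analogue of the linear Poisson structure on $M\times\g^*$ used in \cite{EKS}. The deformation ends at a linear Poisson structure, where only wheel graphs remain, as in \cite[\S8.3]{K}. Their total contribution is then read off from the two-sphere.

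Section~\ref{sec:prelim} fixes conventions and states the local formality theorems. Main Theorem~\ref{mt:formality} is proved in Section~\ref{sec:formality}. Section~\ref{sec:chern} constructs the Chern character, Section~\ref{sec:index} proves Main Theorem~\ref{mt:index}, and Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cochains, chains and signs}

Functions are complex-valued and commutators are graded. We write $T_\poly(M)$ for the polyvector fields and $D_\poly(M)$ for the polydifferential operators vanishing on constants, with Hochschild differential $\partial$. A $p$-vector field, or an operator with $p$ arguments, has \emph{arity} $p$ and degree $p-1$.

Let $C_n(M)$ be the space of normalized Hochschild $n$-chains. These are the $\infty$-jets along the diagonal of functions on $M^{n+1}$, modulo the span of those that are independent of one of the last $n$ variables. The Hochschild boundary is $b$ and Connes' operator is $B$. Both $n$-chains and $n$-forms have degree $-n$. The variable $u$ has degree $2$, and $\hbar$ has degree $0$.

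Cochains act on chains by Lie derivatives $L$, which commute with $B$. We normalize signs as follows. If $m$ has arity two, then $b+L_m$ is the Hochschild boundary of the product $fg+m(f,g)$. Vector fields act in the usual way, and a function $f$ acts by
\[
L_f(a_0\otimes\dots\otimes a_n)=\sum_{i=0}^n(-1)^i\,a_0\otimes\dots\otimes a_i\otimes f\otimes a_{i+1}\otimes\dots\otimes a_n .
\]
Polyvector fields act on forms by $L_\gamma=[\dd,\iota_\gamma]$. Here $\iota_f$ is multiplication by $f$, and $\iota_X$ is the usual contraction. For a bivector field we take $\iota_\pi=-\ii_\pi$. Thus $L_\pi=\partial_\pi:=\ii_\pi\dd-\dd\,\ii_\pi$ and $\partial_\pi(f\,\dd g)=\{f,g\}$. The contractions commute with each other, and
\[
\iota_{[\gamma,\gamma']}=(-1)^{|\gamma|}[L_\gamma,\iota_{\gamma'}].
\]
In particular $[\pi,f]=\{\,\cdot\,,f\}$. Expanding the conjugation gives, for $\Pi$ of total degree one,
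\begin{equation}\label{eq:conj}
\exp(\iota_\Pi/u)\,(L_\Pi+u\dd)\,\exp(-\iota_\Pi/u)=u\dd+\tfrac1{2u}\,\iota_{[\Pi,\Pi]}.
\end{equation}

\subsection{The local formality morphisms}\label{sec:local}

For a finite-dimensional real vector space $V$ with linear coordinates $y$, let $\mathsf T,\mathsf D,\mathsf C,\mathsf O$ be the polyvector fields, cochains, chains and forms on the formal neighbourhood of $0\in V$. The de Rham differential of $\mathsf O$ is denoted by $\dd_y$.

\begin{theorem}[\cite{K,S,D2,W}]\label{thm:local}
There are an $L_\infty$-morphism $U=(U_n)_{n\ge1}\colon\mathsf T\to\mathsf D$ and a morphism $S=(S_n)_{n\geq0}\colon\mathsf C\to\mathsf O$ of $L_\infty$-modules over $\mathsf T$ with the following properties.
\begin{enumerate}
\item $U_1$ and $S_0$ are the Hochschild--Kostant--Rosenberg maps.
\item All $U_n$ and $S_n$ are $\mathrm{GL}(V)$-equivariant.
\item For $n\ge2$, $U_n$ vanishes if all its arguments are vector fields.
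\item $U_n$ for $n\ge2$, and $S_n$ for $n\geq1$, vanish if one argument is a linear vector field.
\item $S$ intertwines $B$ with $\dd_y$.
\end{enumerate}
\end{theorem}

We always use the morphisms of Kontsevich and Shoikhet, and we need the general shape of their formulas. Both are sums over directed graphs with no edge from a vertex to itself. There are $n$ aerial vertices, which carry the polyvector fields, and boundary vertices, which carry functions. An edge stands for an index at its source and for the corresponding derivative at its target. For $S$ there is also a central vertex, which receives no edges and whose outgoing edges produce the factors $\dd y$.

The weight of a graph does not depend on $V$. It is the integral, over configurations in the hyperbolic plane, of a product of differentials of angles, one for each edge. For $S$, the angle at an aerial vertex is measured against the geodesic to the centre of the disc.

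If the arguments have arities $p_1,\dots,p_n$ and $r=\sum_i(2-p_i)$, then
\begin{equation}\label{eq:count}
U_n\text{ has arity }2-r,\qquad S_n\text{ sends $\ell$-chains to $(\ell+r)$-forms.}
\end{equation}

The maps $U_1$ and $S_0$ are $\mathrm{GL}(V)$-equivariant homotopy equivalences. Indeed, chains are graded by polynomial degree, and cochains are power series times constant coefficient operators, graded by order. The graded pieces are finite-dimensional rational representations, so the complexes split equivariantly.

\subsection{Equivariant forms}

Let $G$ act on a manifold $N$, with fundamental vector fields $\xi_N$. We write $\xi\cdot$ for the induced action on sections of equivariant bundles, so that $\xi\cdot f=-\xi_Nf$ on functions. If $E$ has an invariant connection with curvature $R$, then $\nu(\xi)=\xi\cdot+\nabla_{\xi_N}$ is an endomorphism of $E$. The equivariant curvature is $R_\g=R-\nu(\xi)$, and we put
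\[
\ch_\g(E)=\tr\exp(-R_\g^E),\qquad \widehat A_\g(N)={\det}^{1/2}\frac{R^{TN}_\g/2}{\sinh(R^{TN}_\g/2)} .
\]
These forms are closed for $\dd-\iota_{\xi_N}$, and their classes do not depend on the connections \cite[Ch.~7]{BGV}. We treat them as formal series in $\xi$, and $\xi$ has degree $0$.

\section{Equivariant formality for chains}\label{sec:formality}

\subsection{The equivariant complexes}\label{sec:complexes}

A \emph{Hamiltonian structure} consists of an invariant Poisson structure $\pi$ and an equivariant linear map $J\colon\g\to\Cinfty(M)[[\hbar]]$ with $\{J(\xi),f\}=\xi\cdot f$. We allow $\pi$ to be a formal series in $\hbar$. With $\Pi_M=\hbar\pi-uJ(\xi)$ and $\lambda=u\hbar\,\xi_M$, these conditions say that
\begin{equation}\label{eq:MCM}
\lambda+\tfrac12[\Pi_M,\Pi_M]=0 .
\end{equation}
An \emph{equivariant star product} is an invariant star product $f\star g=fg+m(f,g)$ together with an equivariant linear map $H$ such that $[H(\xi),f]_\star=\hbar\,\xi\cdot f$. It \emph{quantizes} $(\pi,J)$ if $[f,g]_\star\equiv\hbar\{f,g\}$ modulo $\hbar^2$ and $H\equiv J$ modulo $\hbar$. As in \cite{ENST}, the conditions on $(\star,H)$ say that $m-uH(\xi)$ solves the Maurer--Cartan equation with curvature $\lambda$.

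\begin{definition}
Let $CC_\g(M)$ and $\Omega_\g(M)$ be the spaces of $G$-equivariant formal power series in $\xi\in\g$, $\hbar$ and $u$ with coefficients in $C_\bullet(M)$ and $\Omega^\bullet(M)$, respectively. They carry the differentials of Main Theorem~\ref{mt:formality}, where $b_\star=b+L_m$.
\end{definition}

Both differentials square to $u\hbar\,\xi\cdot$, which vanishes on equivariant series. The first complex is an infinitesimal Hamiltonian relative of the equivariant cyclic complex of \cite{BG}. The second becomes the Cartan model once $u$ is inverted. Indeed, by \eqref{eq:conj} and \eqref{eq:MCM},
\begin{equation}\label{eq:E}
\hbar\partial_\pi+u(\dd-\dd J\wedge)=\mathsf E\,(u\dd-\hbar\iota_{\xi_M})\,\mathsf E^{-1},\qquad \mathsf E=\exp\big(J(\xi)+\hbar\,\ii_\pi/u\big).
\end{equation}
Inverting $u$ does not change $\Omega_\g(M)$ in degrees $0$ and $-1$, so it does not change its cohomology in degree $0$.

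A \emph{Poisson trace} is a $\C[[\hbar]]$-linear map $\mu\colon\Cinfty(M)[[\hbar]]\to\C[[\hbar]]$ that vanishes on $\partial_\pi\Omega^1(M)[[\hbar]]$.

\begin{example}\label{ex:volume}
Let $M$ be compact and oriented, and let $\Omega$ be a volume form with $\dd\,\ii_\pi\Omega=0$. Then $\mu(f)=\int f\,\Omega$ is a Poisson trace. Put
\[
\beta=\exp\big(J(\xi)+\hbar\,\ii_\pi\big)\Omega .
\]
Applying \eqref{eq:E} to $(-\pi,-J)$ with $u=1$ shows that $(\dd-\hbar\iota_{\xi_M})\beta=0$. Since $(\ii_\pi^k\alpha)\Omega=\alpha\wedge\ii_\pi^k\Omega$ for every $2k$-form $\alpha$, the right-hand side of \eqref{eq:character} equals $\int_M\alpha(\hbar\xi)\wedge\beta$.
\end{example}

\subsection{Formal geometry in the Cartan model}

Let $N$ be a $G$-manifold and let $V\to N$ be an equivariant vector bundle with an invariant connection. Applying $\mathsf T,\mathsf D,\mathsf C,\mathsf O$ to the fibres of $V$ gives four bundles over $N$. Let $\cT,\cD,\cC,\cO$ be the spaces of equivariant formal series in $\xi$, $\hbar$ and $u^{\pm1}$ whose coefficients are forms on $N$ with values in these bundles. Let $\cS$ be the corresponding space of scalar forms. A $k$-form on the base $N$ has degree $+k$. We only consider homogeneous elements, so the powers of $u$ are determined by the other degrees. Put
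\[
\bd=\dd^\nabla-u\hbar\,\iota_{\xi_N},\qquad \cR=R-u\hbar\,\nu(\xi).
\]
We regard $\cR$ as a linear vector field along the fibres. On equivariant series we have $\bd^2=L_\cR$, and $\bd\cR=0$. For $\Pi\in\cT$ and $\Xi\in\cD$ of degree one, set
\[
\curv\Pi=\cR+\bd\Pi+\tfrac12[\Pi,\Pi],\qquad \curv\Xi=\cR+\bd\Xi+\partial\Xi+\tfrac12[\Xi,\Xi].
\]

An element is \emph{small} if it vanishes once we set $\hbar=0$ and $\xi=0$ and discard forms of positive degree on $N$. Let $\cI$ be the space of function-valued elements that vanish on the zero section of $V$ after the same operations. Convergence always refers to the topology given by $\hbar$, $\xi$ and the fibre coordinates.

\begin{definition}
An element of degree one in $\cT$ or $\cD$ is \emph{admissible} if it has curvature zero, its components have arity at most two, its part of arity two is small, and its part of arity zero lies in $\cI$.
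\end{definition}

Admissible elements define complexes
\[
\cC_\Xi=(\cC,\ \bd+b+L_\Xi+uB),\qquad \cO_\Pi=(\cO,\ \bd+L_\Pi+u\dd_y).
\]
Let $\gamma\in\cD$ have degree zero and arity at most one, and let it be divisible by $\hbar$. The gauge action $\Xi\mapsto\exp(\gamma)\cdot\Xi$ transforms $\curv\Xi$ by $\exp(\ad\gamma)$ and preserves admissibility. Moreover, $\exp(L_\gamma)$ is an isomorphism $\cC_\Xi\to\cC_{\exp(\gamma)\cdot\Xi}$.

\begin{proposition}\label{prop:twist}
Let $\Pi\in\cT$ have degree one, arities at most two and a small bivector part. Then the series
\[
U(\Pi)=\sum_{n\ge1}\tfrac1{n!}U_n(\Pi,\dots,\Pi),\qquad S^\Pi=\sum_{n\ge0}\tfrac1{n!}S_n(\Pi,\dots,\Pi;\,\cdot\,)
\]
converge, and
\begin{equation}\label{eq:curvU}
\curv U(\Pi)=\sum_{n\ge0}\tfrac1{n!}U_{n+1}(\curv\Pi,\Pi,\dots,\Pi).
\end{equation}
If $\Pi$ is admissible, then so is $U(\Pi)$, and $S^\Pi\colon\cC_{U(\Pi)}\to\cO_\Pi$ is a chain map.
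\end{proposition}

\begin{proof}
By \eqref{eq:count}, the number of functions and vector fields in a nonzero term is bounded, $U(\Pi)$ has arity at most two, and $S^\Pi$ kills chains of length greater than the rank of $V$. Since the bivector part is small, the series converge.

By equivariance, $U_n$ and $S_n$ define parallel bundle maps, so they commute with $\bd$. Put $Z=\bd\Pi+\frac12[\Pi,\Pi]=\curv\Pi-\cR$. The $L_\infty$-relations give
\[
\curv U(\Pi)=\cR+\sum_{n\geq 0}\tfrac1{n!}U_{n+1}(Z,\Pi,\dots,\Pi).
\]
Since $\cR$ is a linear vector field, its contribution to the sum is $-\cR$. This proves \eqref{eq:curvU}.

Now let $\Pi$ be admissible, so that $Z=-\cR$. By the module relations and Theorem~\ref{thm:local}(5), the failure of $S^\Pi$ to be a chain map is, up to sign, $\sum\frac1{n!}S_{n+1}(Z,\Pi,\dots,\Pi;\,\cdot\,)$. This vanishes by Theorem~\ref{thm:local}(4). Finally, the vector field part of $\Pi$ has coefficients of odd degree and is therefore small. So $U(\Pi)$ differs from $U_1(\Pi)$ by small terms, and it is admissible.
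\end{proof}

\subsection{The global morphism}

Now take $N=M$ and $V=TM$. Taylor expansion along the exponential map of the invariant connection defines equivariant maps $\tau$ from $T_\poly(M)$, $D_\poly(M)$, $C_\bullet(M)$ and $\Omega^\bullet(M)$ to sections of the four bundles. They preserve all operations. Their images are the flat sections of the Grothendieck connection $D=\dd^\nabla+L_A$, where $A$ is an invariant one-form with values in formal vector fields and $A|_{y=0}=-\dd x^i\partial_{y^i}$.

The de Rham complex of $D$ contracts onto the flat sections \cite{D1,D2}. That is, there are maps $\sigma$ and $k$ with
\[
\sigma\tau=\mathrm{id},\qquad \mathrm{id}-\tau\sigma=Dk+kD,
\]
where $k$ lowers the form degree by one and $\sigma$ vanishes in positive form degree. On functions, $\sigma$ is evaluation at $y=0$. These maps are $G$-equivariant, since they arise by perturbation from the radial homotopy for $\dd x^i\partial_{y^i}$.

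\begin{lemma}\label{lem:curvA}
We have $\curv A=\tau(\lambda)$. Hence $\Pi=A+\tau(\Pi_M)$ is admissible.
\end{lemma}

\begin{proof}
On forms with values in fibrewise functions,
\[
\xi\cdot=-[D,\iota_{\xi_M}]-L_{\tau(\xi_M)}.
\]
Indeed, both sides are derivations, and they agree on forms on $M$ and on the sections $\tau(f)$. On all such forms, equivariant or not, we therefore have
\[
(\bd+L_A)^2=-u\hbar[D,\iota_{\xi_M}]=u\hbar\,\xi\cdot+L_{\tau(\lambda)}.
\]
On the other hand $\bd^2=u\hbar\,\xi\cdot+L_\cR$, so the same square equals $u\hbar\,\xi\cdot+L_{\curv A}$. This proves the first claim. The second follows from \eqref{eq:MCM}, because $\bd+L_A$ kills $\tau(\Pi_M)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:formality}]
Only nonnegative powers of $u$ occur in this proof.

\emph{Step 1: the star product.} By \eqref{eq:count} and Theorem~\ref{thm:local}(3),
\[
U(\Pi)=A+\Xi^{0,2}+\Xi^{1,1}+\Xi^{2,0}-u\widetilde H(\xi).
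\]
Here $\Xi^{p,q}$ is a $p$-form of arity $q$ that is divisible by $\hbar$ and independent of $J$ and $\xi$, and $\widetilde H\equiv\tau(J)$ modulo $\hbar$.

Suppose that, after an invariant gauge transformation, $\sum\Xi^{p,q}=\tau(m)+\hbar^n\eta$ modulo $\hbar^{n+1}$, with $m$ divisible by $\hbar$. The Maurer--Cartan equation at $u=0$ gives
\[
D\eta^{2,0}=0,\qquad D\eta^{1,1}=0,\qquad D\eta^{0,2}+\partial\eta^{1,1}=0.
\]
The gauge transformation by $\hbar^nk(\eta^{2,0}+\eta^{1,1})$ removes $\eta^{2,0}$ and $\eta^{1,1}$, and then $\eta^{0,2}$ is flat. By induction we obtain an invariant $\gamma$, depending only on $\pi$, such that
\[
\exp(\gamma)\cdot U(\Pi)=A+\tau(m)-u\widetilde H(\xi),
\]
with a new $\widetilde H$ that is still congruent to $\tau(J)$. The one-form part of the Maurer--Cartan equation now reads $D\widetilde H=0$, so $\widetilde H=\tau(H)$. The zero-form part says that $m$ and $H$ define an equivariant star product. It quantizes $(\pi,J)$. We write $\Xi_\star=A+\tau(m-uH)$.

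\emph{Step 2: the chain map.} We have chain maps
\[
CC_\g(M)\xrightarrow{\ \tau\ }\cC_{\Xi_\star}\xrightarrow{\ \exp(-L_\gamma)\ }\cC_{U(\Pi)}\xrightarrow{\ S^\Pi\ }\cO_\Pi\xleftarrow{\ \tau\ }\Omega_\g(M).
\]
The differentials of $\cC_{\Xi_\star}$ and $\cO_\Pi$ are perturbations of $D$ that do not raise the form degree on $M$ and that preserve the image of $\tau$. Since $k$ lowers the form degree and $k\tau=0$, the perturbation lemma \cite{Cr} applies and leaves $\tau$ unchanged. So both maps $\tau$ are homotopy equivalences. Let $\sigma'$ be the perturbed projection $\cO_\Pi\to\Omega_\g(M)$, and define
\[
\Phi=\sigma'\circ S^\Pi\circ\exp(-L_\gamma)\circ\tau .
\]
Filter by powers of $(\hbar,u)$, and then by the form degree on $M$. The associated graded map of $S^\Pi$ is $S_0$, which is an equivariant homotopy equivalence. Hence $\Phi$ is a quasi-isomorphism. Modulo $(\hbar,u)$ we have $\sigma'=\sigma$, which kills all terms containing $A$. So $\Phi$ reduces to the Hochschild--Kostant--Rosenberg map.

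\emph{Step 3: all equivariant star products occur.} At $u=0$, the map $\tau$ on $D_\poly(M)^G$ and the $A$-twist of $U$ composed with $\tau$ on $T_\poly(M)^G$ are quasi-isomorphisms to the same DGLA of invariant forms. Quasi-isomorphisms induce bijections on gauge classes of formal Maurer--Cartan elements \cite[\S4.4]{K}. So any equivariant star product is equivalent to a pair $(\star,H)$ in which $\star$ comes from an invariant $\pi$ as in Step 1.

For an arbitrary equivariant $J$, Step 1 still produces $\widetilde H$. The map $J\mapsto\sigma\widetilde H$ is affine and equals the identity modulo $\hbar$, so we can choose $J$ with $\sigma\widetilde H=H$. Put $\Delta=\widetilde H-\tau(H)$ and $\Lambda=\lambda+\frac12[\Pi_M,\Pi_M]$. Then $\Delta=kD\Delta$, and \eqref{eq:curvU} gives
\[
-u\big(D\Delta+[\tau(m),\Delta]\big)=\exp(\ad\gamma)\sum_n\tfrac1{n!}U_{n+1}(\tau(\Lambda),\Pi,\dots,\Pi).
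\]
If $\hbar^r$ divides $\Lambda$, then the one-form part shows that $\hbar^r$ divides $\Delta$. The zero-form part then shows that $\hbar^{r+1}$ divides $\Lambda$. Hence $\Lambda=0$ and $\Delta=0$.
\end{proof}

Modulo $u$, the formulas for $\Phi$ involve neither $\xi$ nor $J$, and they define a chain map on all Hochschild chains. In degree zero this is the \emph{trace density} $\trd\colon\Cinfty(M)[[\hbar]]\to\Cinfty(M)[[\hbar]]$. It sends $\star$-commutators into $\hbar\,\partial_\pi\Omega^1(M)[[\hbar]]$. So for every Poisson trace $\mu$,
\[
\Tr_\mu=\mu\circ\trd
\]
is a trace of $\star$.

\section{The equivariant Chern character}\label{sec:chern}

\subsection{A universal cycle}

Let $P=\C[x,\epsilon]/(\epsilon^2-\epsilon)$. We complete its normalized Hochschild complex with respect to the degree in $x$.

\begin{lemma}\label{lem:universal}
There is a cycle $c=\sum_{k\ge0}u^kc_{2k}$ for $b+u(B-L_x)$ with $c_{2k}\in C_{2k}(P)$ and $c_0=\epsilon\exp(x)$. It is unique up to boundaries.
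\end{lemma}

\begin{proof}
Since $P$ is commutative, $B-L_x$ anticommutes with $b$, and it squares to zero. We solve $bc_{2k+2}=-(B-L_x)c_{2k}$ inductively. The right-hand side is a $b$-cycle. For $k=0$ its class is $c_0\,\dd x-\dd c_0=0$. For $k\ge1$ its class vanishes because $P\cong\C[x]\times\C[x]$ has no Hochschild homology above degree one. The same vanishing gives uniqueness.
\end{proof}

Fix such a cycle $c$. If $e$ is an invariant idempotent as in the introduction, then $H(\xi)+\hbar\rho(\xi)$ commutes with $e$. So there is a homomorphism $\varphi$ on $P$ with $\varphi(x)=H(\xi)+\hbar\rho(\xi)$ and $\varphi(\epsilon)=e$. We define
\[
\ch_\g(e)=\tr_W\varphi_*(c)\in CC_\g(M),
\]
where $\tr_W$ is the generalized trace on chains. This is a cycle, because the insertion of the constant matrix $\rho(\xi)$ vanishes in the normalized complex once the trace is taken. Its $u^0$-component is $\tr_W\big(e\star\exp_\star(H(\xi)+\hbar\rho(\xi))\big)$.

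\subsection{Curved algebras}

Return to a general bundle $V\to N$, and let $\Xi=\Xi_2+\Xi_1+\Xi_0$ be admissible, decomposed by arity. Let $\mathscr A$ be the space of equivariant series with values in fibrewise functions tensored with $\End W$. The pointwise product plus $\Xi_2$ makes $\mathscr A$ an associative algebra. Put
\[
\mathfrak d=\bd+\Xi_1,\qquad h=\Xi_0-u\hbar\rho(\xi).
\]
The equation $\curv\Xi=0$ shows that $\mathfrak d$ is a derivation with $\mathfrak d^2=[h,\,\cdot\,]$ and $\mathfrak dh=0$. So $\mathscr A$ is a curved differential graded algebra. As above, $\tr_W$ maps its cyclic complex to $\cC_\Xi$.

Elements of $\cI$ are topologically nilpotent in $\mathscr A$. This is because $\Xi_2$ is small and each of its coefficients in $\hbar$ and $\xi$ has finite order. So if $q\in\mathscr A$ has degree zero and $q^2-q\in\cI$, the usual formula \cite{F}
\begin{equation}\label{eq:lift}
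\tfrac12+(q-\tfrac12)\big(1+4(q^2-q)\big)^{-1/2}
\end{equation}
gives an idempotent congruent to $q$ modulo $\cI$. It equals $q$ if $q$ is idempotent.

Let $e\in\mathscr A$ be an idempotent of degree zero, and put $a=[e,\mathfrak de]$. The pair
\[
\mathfrak d'=\mathfrak d+[a,\,\cdot\,],\qquad h'=h+\mathfrak da+a^2
\]
is a second curved structure on $\mathscr A$. It is the gauge transform of the first by the cochain $\pm a$ of arity zero. So the two cyclic complexes are isomorphic by an operator $\exp(\pm L_a)$, compare \cite{PP}. This exponential is a finite sum, since $a$ has odd degree and thus contains a form of positive degree on $N$.

We have $\mathfrak d'e=0$, and hence $[h',e]=0$. Therefore $x\mapsto-h'/u$ and $\epsilon\mapsto e$ define a homomorphism $\varphi$ on $P$ whose image is killed by $\mathfrak d'$. Since $h'\in\cI$, the chain $\varphi_*(c)$ converges, and it is a cycle for $(\mathfrak d',h')$. Transport it to $(\mathfrak d,h)$ and apply $\tr_W$. The result is a cycle
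\[
\ch(\Xi,e)\in\cC_\Xi
\]
of degree zero. Its component of chain length zero is $\tr_W(e\exp(-h'/u))$, because $L_a$ raises the length. The construction commutes with pull-back along equivariant maps of the base, and with restriction of fibrewise functions whenever this is a homomorphism of curved algebras.

Modulo $\cI$, the idempotent $e$ is an invariant projector $p\in\Cinfty(N,\End W)$. Conversely, given $p$, we regard it as constant along the fibres and apply \eqref{eq:lift}. We write $\ch(\Xi,p)$ for the resulting cycle.

\begin{lemma}\label{lem:chern}
Let $\Xi$ be admissible.
\begin{enumerate}
\item If $e\equiv p$ modulo $\cI$, then $\ch(\Xi,e)$ and $\ch(\Xi,p)$ are cohomologous.
\item For a gauge transformation $\gamma$, the cycles $\exp(L_\gamma)\ch(\Xi,p)$ and $\ch(\exp(\gamma)\cdot\Xi,p)$ are cohomologous.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull $\Xi$ back to $N\times\R$, with coordinate $t$ on $\R$. For any cycle in the pulled-back complex, the restrictions to $t=0$ and $t=1$ are cohomologous, by integration over $t$. For (1), apply this to $\ch(\Xi,(1-t)e+tp)$, where the second argument is made idempotent by \eqref{eq:lift}. For (2), apply it to $\exp(-tL_\gamma)\ch(\exp(t\gamma)\cdot\Xi,p)$.
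\end{proof}

\section{The index theorem}\label{sec:index}

\subsection{The index of an admissible element}

Let $\ev\colon\cO\to\cS$ restrict a fibrewise form to the zero section, that is, set $y=0$ and $\dd y=0$.

\begin{lemma}
If $\Pi$ is admissible, then $\ev\circ\exp(\iota_\Pi/u)\colon\cO_\Pi\to(\cS,\bd)$ is a chain map.
\end{lemma}

\begin{proof}
The exponential converges, since the function part of $\Pi$ lies in $\cI$. The map $\iota$ is odd, so $[\bd,\iota_\Pi]=-\iota_{\bd\Pi}$. Together with \eqref{eq:conj}, this shows that $\exp(\iota_\Pi/u)$ conjugates the differential of $\cO_\Pi$ into
\[
\bd+u\dd_y+u^{-1}\iota_{\bd\Pi+\frac12[\Pi,\Pi]}=\bd+u\dd_y-u^{-1}\iota_\cR .
\]
We have $\ev\circ\dd_y=0$. Also $\ev\circ\iota_\cR=0$, because $\cR$ vanishes on the zero section.
\end{proof}

\begin{definition}
The \emph{index} of an admissible element $\Pi$ and an invariant projector $p$ is the class
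\[
\ind(\Pi,p)=\big[\ev\,\exp(\iota_\Pi/u)\,S^\Pi\ch(U(\Pi),p)\big]\in H^0(\cS,\bd).
\]
\end{definition}

The next lemma relates it to Main Theorem~\ref{mt:index}. Let $\kappa$ multiply $k$-forms on $M$ by $u^{-k}$. It is an isomorphism from the Cartan complex with differential $u\dd-\hbar\iota_{\xi_M}$ to $(\cS,\bd)$.

\begin{lemma}\label{lem:compare}
Let $\Pi=A+\tau(\Pi_M)$, and let $p$ be the classical limit of $e$. Then
\[
\big[\kappa\,\mathsf E^{-1}\Phi(\ch_\g(e))\big]=\ind(\Pi,p).
\]
\end{lemma}

\begin{proof}
The idempotent $\tau(e)$ is killed by $\mathfrak d=\bd+L_A$, so $\tau\ch_\g(e)=\ch(\Xi_\star,\tau(e))$. By Lemma~\ref{lem:chern}, the cycle $\exp(-L_\gamma)\tau\ch_\g(e)$ is cohomologous to $\ch(U(\Pi),p)$. Since $\tau\sigma'$ is homotopic to the identity, it remains to show that
\[
\ev\circ\exp(\iota_\Pi/u)\circ\tau=\kappa\circ\mathsf E^{-1}.
\]
Contractions commute, and $\exp(\iota_{\Pi_M}/u)=\mathsf E^{-1}$. So we need $\ev\circ\exp(\iota_A/u)\circ\tau=\kappa$. Both sides are multiplicative, because $\iota_A$ is an even derivation. They agree on functions. They agree on exact one-forms as well, since $D\tau(f)=0$ means $\iota_A\dd_y\tau(f)=\dd^\nabla\tau(f)$.
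\end{proof}

\subsection{Two auxiliary coordinates}

In the next three lemmas, $V\oplus\R$ is the sum of $V$ with a trivial line bundle carrying the trivial connection.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $\Pi$ be admissible on $V\oplus\R$, and let $s$ be the last fibre coordinate. Suppose that $\Pi$ does not involve $\partial_s$, although its coefficients may depend on $s$. Then $\Pi|_{s=0}$ is admissible on $V$, and $\ind(\Pi,p)=\ind(\Pi|_{s=0},p)$.
\end{lemma}

\begin{proof}
No edge leaving an aerial vertex can carry the index $s$, and the weights do not depend on the dimension. Hence $U(\Pi)$ contains no derivatives in $s$, and it restricts to $U(\Pi|_{s=0})$. So restriction to $s=0$ is a homomorphism of curved algebras, and it preserves the Chern character. In $S^\Pi$, only an edge leaving the central vertex can carry the index $s$, and such an edge produces a factor $\dd s$. So setting $s=0$ and $\dd s=0$ takes $S^\Pi$ to $S^{\Pi|_{s=0}}$. It also commutes with $\iota_\Pi$, and $\ev$ factors through it.
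\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\Pi(t)$ be a family of admissible elements on $V$ that depends polynomially on $t\in\R$. Then $\ind(\Pi(0),p)=\ind(\Pi(1),p)$.
\end{lemma}

\begin{proof}
On the bundle $V\oplus\R$ over $N\times\R$, consider
\[
\widetilde\Pi=\Pi(t+s)-\dd t\,\partial_s .
\]
It is admissible, because the bracket with $-\dd t\,\partial_s$ cancels the derivative in $t$. Its index is an equivariant cohomology class on $N\times\R$, so it has the same pull-back to each slice $N\times\{t_0\}$. This pull-back is $\ind(\Pi(t_0+s),p)$, which equals $\ind(\Pi(t_0),p)$ by Lemma~\ref{lem:restrict}.
\end{proof}

The second coordinate turns certain elements of nonzero curvature into admissible ones. Call it $z$. For a vector field $\Lambda$ that is independent of $z$, let $\widehat\Lambda=\pm\partial_z\wedge\Lambda$, with the sign fixed by $[z,\widehat\Lambda]=\Lambda$.

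\begin{lemma}[Absorbing the curvature]\label{lem:absorb}
Let $\Gamma\in\cT$ satisfy all conditions for admissibility on $V$, except that $\Lambda=\curv\Gamma$ is only assumed to be small and of arity one. Then
\[
\Gamma^\sharp=\Gamma-uz+u^{-1}\widehat\Lambda
\]
is admissible on $V\oplus\R$.
\end{lemma}

\begin{proof}
The element has degree one and satisfies the conditions on its components. The operator $\bd+[\Gamma,\,\cdot\,]$ kills $z$ and $\partial_z$. By the Bianchi identity it kills $\Lambda$, and hence $\widehat\Lambda$. Moreover $[z,z]=0$, and $[\widehat\Lambda,\widehat\Lambda]=0$ because this bracket is a multiple of $\partial_z\wedge\partial_z$. Therefore $\curv\Gamma^\sharp=\Lambda-[z,\widehat\Lambda]=0$.
\end{proof}

\subsection{Reduction to a linear Poisson structure}

For a $d\times d$ matrix $X$ with small entries, regarded as a linear vector field, $\widehat X$ is a linear Poisson structure on $\R^d\oplus\R$. Let $\star_X$ be its Kontsevich star product, and define
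\[
F(X)=S^{\widehat X}\big(\exp_{\star_X}z\big)\big|_{y=0,\;z=0}.
\]

\begin{lemma}\label{lem:wheels}
There are constants $f_2,f_4,\dots$, independent of $d$, such that
\[
F(X)=\exp\sum_{k\ \mathrm{even}}f_k\tr X^k .
\]
\end{lemma}

\begin{proof}
Consider a graph whose aerial vertices carry $\widehat X$ and whose boundary vertices carry functions of $z$ alone. The coefficients of $\widehat X$ are linear in $y$ and independent of $z$. So each aerial vertex sends its $\partial_z$-edge to the boundary and its $\partial_y$-edge to another aerial vertex. Each aerial vertex receives at most one edge, and hence exactly one. The aerial vertices therefore form disjoint cycles, and a cycle of length $k$ contributes a factor $\tr X^k$.

We can fix the boundary points, of which there are two for $\star_X$ and one for $S^{\widehat X}$. By Fubini's theorem the weight of a graph is then the product of the weights of its wheels. Summing over graphs gives
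\begin{align*}
\exp(az)\star_X\exp(a'z)&=\exp\Big((a+a')z+\sum_kv_k(a,a')\tr X^k\Big),\\
S^{\widehat X}(\exp(z))&=\exp\Big(z+\sum_kw_k\tr X^k\Big),
\end{align*}
with polynomials $v_k$ and constants $w_k$ that do not depend on $d$. The first formula lets us solve the differential equation for $\exp_{\star_X}(az)$. We obtain
\[
\exp_{\star_X}z=\exp\Big(z+\sum_kv'_k\tr X^k\Big),\qquad v_k'=\int_0^1\partial_av_k(0,a')\,\dd a'.
\]
So $F$ has the stated form with $f_k=v_k'+w_k$, and it remains to exclude odd $k$.

A reflection of the hyperbolic plane changes the sign of all $2k$ angles of a graph with $k$ aerial vertices, and it multiplies the orientation by $(-1)^k$. For $S$, the reflection fixing the centre and the boundary point gives $w_k=(-1)^kw_k$. For $U$, the reflection exchanging the two boundary points shows that $\star_{-X}$ is the opposite of $\star_X$. The powers of $z$ are then the same for both products, so $v_k'=(-1)^kv_k'$.
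\end{proof}

\begin{proposition}\label{prop:indexF}
Let $\Pi=A+\tau(\Pi_M)$, and let $E$ be the image of $p$. Then
\[
\ind(\Pi,p)=\big[F(\cR^{TM}/u)\,\tr\exp(-\cR^E/u)\big].
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, $\Pi$ has the same index as $\Pi^\sharp=\Pi-uz$. We deform it in two steps.

First take $\Gamma_t=A+t\,\tau(\Pi_M)$. By Lemma~\ref{lem:curvA} and \eqref{eq:MCM}, its curvature is $(1-t^2)\tau(\lambda)$, which is small and of arity one. Lemmas~\ref{lem:absorb} and~\ref{lem:rigid} give $\ind(\Pi^\sharp,p)=\ind(A^\sharp,p)$.

Next take $\Gamma_t=tA$. Its curvature $\cR+t\,\bd A+\frac{t^2}2[A,A]$ is again small and of arity one. The same two lemmas give $\ind(A^\sharp,p)=\ind(\Pi_0,p)$, where
\[
\Pi_0=0^\sharp=-uz+\widehat X,\qquad X=\cR^{TM}/u .
\]

We now compute this index. The part of arity two of $U(\Pi_0)$ defines $\star_X$, and the part of arity one vanishes. The part of arity zero is $-uz$. Indeed, in a graph with one vertex $z$ and no boundary vertices, every $\partial_z$-edge must end at $z$. So there is at most one bivector, and its $\partial_y$-edge has no possible target.

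The projector $p$ is constant along the fibres, so it is already idempotent for $\star_X$. We get $a=[p,\dd p]$ and $h'=-uz+\cR'$. Here $\cR'$ is the rescaled equivariant curvature of the connection $\dd+a$ on $M\times W$. This connection preserves $E$, and $\cR'$ is constant along the fibres. The component of length zero of the Chern character is therefore
\[
\exp_{\star_X}(z)\,\tr\exp(-\cR^E/u).
\]
Finally, $\Pi_0$ vanishes on the zero section, so $\ev\circ\exp(\iota_{\Pi_0}/u)=\ev$. By \eqref{eq:count}, only chains of length zero, and only the terms of $S^{\Pi_0}$ without the function $z$, contribute to fibrewise zero-forms. The claim follows from the definition of $F$.
\end{proof}

Combining this with Lemma~\ref{lem:compare} and \eqref{eq:E} proves \eqref{eq:index} with $F(R^{TM}_\g)$ in place of $\widehat A_\g(M)$. Now take the zero-form part of that identity. On the left it is the trace density of the $u^0$-component of $\ch_\g(e)$. The zero-form part of a boundary lies in $\hbar\,\partial_\pi\Omega^1$. So \eqref{eq:character} also holds with $F(R^{TM}_\g)$ in place of $\widehat A_\g(M)$.

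\subsection{The two-sphere}

The following proposition completes the proof of Main Theorem~\ref{mt:index}.

\begin{proposition}
We have $F(X)={\det}^{1/2}\big((X/2)/\sinh(X/2)\big)$.
\end{proposition}

\begin{proof}
Let $F_1(s)$ be the value of $F$ on the infinitesimal rotation of the plane by the angle $s$. The logarithms of both sides of the claim are linear in the even traces of $X$, by Lemma~\ref{lem:wheels}. So it suffices to show that $F_1(s)=(s/2)/\sin(s/2)$.

Let $G=\mathrm{SO}(3)$ act on the unit sphere in $\g^*$, with its standard Poisson structure and with $J$ the inclusion. Let $\mu$ be the area measure, and put
\[
\Theta(\xi)=\Tr_\mu\exp_\star H(\xi),\qquad s=|\xi| .
\]
By the formula just proved and Example~\ref{ex:volume}, $\Theta(\xi)=\int F(R_\g)(\hbar\xi)\wedge\beta$. At both zeros of $\xi_M$, the zero-form part of the first factor equals $F_1(\hbar s)$. The localization formula \cite[Ch.~7]{BGV} therefore gives
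\begin{equation}\label{eq:sphere1}
\Theta(\xi)=F_1(\hbar s)\int\beta=F_1(\hbar s)\,\Theta(0)\,\frac{\sinh s}{s}.
\end{equation}

On the other hand, $H$ is a Lie algebra homomorphism for the bracket $\hbar[\,\cdot\,,\cdot\,]$ on $\g$. For an orthonormal basis $\xi_a$, the element $\sum_aH(\xi_a)\star H(\xi_a)$ is invariant. It is therefore a constant, congruent to $1$ modulo $\hbar$. So $\Theta$ is a formal class function on the group with this bracket, and it is an eigenfunction of the bi-invariant Laplacian. On class functions this Laplacian is
\[
\frac1{\sin(\hbar s/2)}\circ\partial_s^2\circ\sin(\hbar s/2)+\frac{\hbar^2}4 .
\]
Hence there is a series $r\in1+\hbar\C[[\hbar]]$ with
\begin{equation}\label{eq:sphere2}
\Theta(\xi)=\Theta(0)\,\frac{\hbar s/2}{\sin(\hbar s/2)}\,\frac{\sinh rs}{rs}.
\end{equation}

Write $\log\big(F_1(s)\sin(s/2)/(s/2)\big)=\sum_{k\geq1}g_ks^{2k}$. Comparing \eqref{eq:sphere1} with \eqref{eq:sphere2} gives
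\[
\sum_kg_k\hbar^{2k}s^{2k}=\log\frac{\sinh rs}{rs}-\log\frac{\sinh s}s=\frac{r^2-1}6\,s^2-\frac{r^4-1}{180}\,s^4+\cdots .
\]
The coefficient of $s^2$ gives $r^2=1+6g_1\hbar^2$. The coefficient of $s^4$ shows that $\hbar^4$ divides $r^4-1$, which forces $g_1=0$. So $r=1$, and all $g_k$ vanish.
\end{proof}

\section{Characters and reduction}\label{sec:applications}

Write $\Theta_e(\xi)$ for the left-hand side of \eqref{eq:character}, and put
\[
j(\xi)=\det\frac{\sinh(\ad\xi/2)}{\ad\xi/2}.
\]

\subsection{Character formulas}

Main Theorem~\ref{mt:index} and Example~\ref{ex:volume} give the following formula.

\begin{corollary}
Let $M$ be compact and oriented, and let $\mu$ be given by a volume form $\Omega$ with $\dd\,\ii_\pi\Omega=0$. Then
\[
\Theta_e(\xi)=\int_M\widehat A_\g(M)(\hbar\xi)\wedge\ch_\g(E)(\hbar\xi)\wedge\exp\big(J(\xi)+\hbar\,\ii_\pi\big)\Omega ,
\]
and the integrand is closed for $\dd-\hbar\iota_{\xi_M}$.
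\end{corollary}

For compact $G$, the localization formula therefore computes the quantum character, to all orders in $\hbar$, from the zeros of $\xi_M$. For the Liouville form of a symplectic manifold of dimension $2n$, the last factor is $\hbar^n\exp(J(\xi)+\omega/\hbar)$, and we recover the familiar shape of Kirillov's formula.

\begin{example}
Let $M=\g^*$ with its flat connection, for an arbitrary Lie algebra $\g$. Then $\widehat A_\g(M)=j^{-1/2}$. The zero-form part of \eqref{eq:index} says that $\trd(\exp_\star H(\xi))$ equals $j(\hbar\xi)^{-1/2}\exp\langle\xi,\cdot\,\rangle$ modulo Poisson brackets. This is Duflo's formula for traces, compare \cite{S}.
\end{example}

\subsection{Reduction of the index}

Assume the hypotheses of Main Theorem~\ref{mt:reduction}, and put $C=J^{-1}(0)$. Since the action on $C$ is free, $0$ is a regular value of $J$. So $M_\red=C/G$ is a Poisson manifold, and it carries the bundle $E_\red=(E|_C)/G$. Fix a Lebesgue measure on $\g^*$. Dividing $\mu$ by it gives a density on $C$, and we let $\mu_\red$ be the push-forward of this density to $M_\red$.

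The density $\mu_\red$ is a Poisson trace. Indeed, for invariant $f,g\in\Cinfty(M)$ and any $\phi\in\Cinfty(\g^*)$, we have $\phi(J)\{f,g\}=\{\phi(J)f,g\}$, and $\mu$ vanishes on this function. Let $e_\red$ be any idempotent with classical limit $E_\red$ for the star product that Section~\ref{sec:formality} assigns to $M_\red$.

To explain the word multiplicity, recall that for a genuine representation the multiplicity of the trivial one is the integral of the character over $G$. In exponential coordinates the Haar density is $j$. By Fourier inversion, the formal counterpart of this integral is the number $\varrho_e(0)$ below. The following theorem is thus an analogue for Poisson manifolds of the Guillemin--Sternberg theorem \cite{GS}. For reduction of symplectic star products see \cite{FR}. The localization near $C$ in the proof follows the method of \cite{JK,V}.

\begin{theorem}\label{thm:reduction}
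There is a unique series $\varrho_e$ in $\hbar$ of compactly supported distributions on $\g^*$ such that
\[
\big\langle\varrho_e,\exp\langle\xi,\cdot\,\rangle\big\rangle=j(\hbar\xi)\,\Theta_e(\xi).
\]
It is smooth near $0$, and its density at $0$ is
\[
\varrho_e(0)=\Tr_{\mu_\red}\tr(e_\red).
\]
\end{theorem}

\begin{proof}
Uniqueness holds because a compactly supported distribution is determined by its moments. For an equivariant form $\alpha=\sum_I\xi^I\alpha_I$, define
\[
\langle\varrho_\alpha,\phi\rangle=\sum_I\hbar^{|I|}\int_M(\partial^I\phi)(J)\,\big[\exp(\hbar\,\ii_\pi)\alpha_I\big]_0\,\mu ,
\]
where $[\,\cdot\,]_0$ denotes the zero-form part. By \eqref{eq:character}, we can take $\varrho_e=\varrho_\alpha$ with $\alpha=j\,\widehat A_\g(M)\ch_\g(E)$.

Let $O$ be an invariant open ball around $0\in\g^*$. We claim that $\varrho_\alpha|_O$ depends only on the class of $\alpha$ on $J^{-1}(O)$. Suppose that $\alpha=(\dd-\iota_{\xi_M})\eta$ there. For $\phi=\exp\langle\xi,\cdot\,\rangle$, formula \eqref{eq:E} with $u=1$ shows that the integrand equals
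\[
\hbar\,\partial_\pi\Big(\sum_I\hbar^{|I|}(\partial^I\phi)(J)\,\big[\exp(\hbar\,\ii_\pi)\eta_I\big]_1\Big).
\]
In each order of $\hbar$ this is an identity between differential operators applied to $\phi$, so it holds for all $\phi$. If $\phi$ is supported in $O$, the integral vanishes, which proves the claim.

For small $O$ there is an equivariant diffeomorphism $J^{-1}(O)\cong C\times O$ over $O$. Let $q\colon J^{-1}(O)\to M_\red$ be the resulting invariant projection. On this neighbourhood we have equivariant isomorphisms
\[
TM\cong q^*TM_\red\oplus\g\oplus\g^*,\qquad E\cong q^*E_\red .
\]
Each of the two trivial summands has $\widehat A_\g=j^{-1/2}$. So $\alpha$ is cohomologous to $q^*\alpha_\red$, where $\alpha_\red=\widehat A(M_\red)\ch(E_\red)$. This form does not depend on $\xi$. On $O$, the distribution $\varrho_e$ is therefore the push-forward under the proper submersion $J$ of the smooth density $[\exp(\hbar\,\ii_\pi)q^*\alpha_\red]_0\,\mu$. In particular it is smooth.

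By the definition of the reduced bracket, $\{q^*f,q^*g\}=q^*\{f,g\}_\red$ along $C$. Hence
\[
\varrho_e(0)=\int_{M_\red}\big[\exp(\hbar\,\ii_{\pi_\red})\alpha_\red\big]_0\,\mu_\red .
\]
By \eqref{eq:character} for $M_\red$ and the trivial group, this is $\Tr_{\mu_\red}\tr(e_\red)$.
\end{proof}

\section*{Outlook}

Our formula describes the character in a formal neighbourhood of the identity of $G$. At another element $g$ one expects a formula on the fixed point set of $g$, as in \cite{FG} for symplectic manifolds. A natural next step is to combine the two auxiliary coordinates used here with chains twisted by $g$.

Theorem~\ref{thm:reduction} compares indices. It makes no assertion about the reduction $L_\infty$-morphisms in the conjecture of \cite{ENST}. Since the localization in its proof uses only the equivariant class near $J^{-1}(0)$, it would be interesting to extend the theorem to singular values of the momentum map.

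\end{document}
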